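\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{question}[theorem]{\indent\sc Question}
\newcommand{\del}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The formal principle for line bundles]{Necessary and sufficient conditions for the formal principle for line bundles}
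\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any analytic subset $Y$ of a compact K\"ahler manifold, we compute the group of formally trivial line bundles near $Y$ from the cohomology of the complement. This extends Koike's sufficient condition for the formal principle to all analytic subsets and shows that it is necessary. We then decide the formal principle for every compact smooth hypersurface with normal bundle of non-negative degree in a K\"ahler manifold, compact or not, and for every compact smooth curve in a complex surface. In finite Ueda type the only obstruction is a formal closed meromorphic $1$-form with integral periods.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a non-empty compact analytic subset of a complex manifold $X$, with ideal sheaf $\cI_Y$. Write $Y_\mu=(Y,\cO_X/\cI_Y^{\mu+1})$, and let $Y_\infty$ be the formal completion of $X$ along $Y$. The germs along $Y$ of holomorphic line bundles which become trivial on $Y_\infty$ form a group $\mathcal P(Y,X)$.

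\begin{definition}[\cite{K1}]
The pair $(Y,X)$ satisfies the {\it formal principle for line bundles} (the {\it FPLB}) if $\mathcal P(Y,X)$ is trivial.
\end{definition}

The FPLB follows from work of Griffiths \cite{Gri} for submanifolds of dimension at least two with positive normal bundle. Peternell proved it for exceptional subsets (see \cite[Chapter VII, Theorem 4.5]{GPR}), and Ueda \cite[\S5.4]{U} found a curve for which it fails. For $X$ compact K\"ahler and $M=X\setminus Y$, Koike \cite[Theorem 1.2]{K1} proved two criteria. If $H^2_c(M,\cO_M)\to H^2(M,\cO_M)$ is injective, then line bundles trivial on $Y$ are trivial near $Y$. If $Y$ is the support of an effective divisor $D$ and $H^2_c(M,\cO_M)\to\varprojlim_\mu H^2(X,\cO_X(-\mu D))$ is injective, then the FPLB holds. Our first result is the sharp form of both.

\begin{theorem}\label{thm:coh}
Let $X$ be a compact K\"ahler manifold, $Y$ a non-empty analytic subset, $M=X\setminus Y$, and $\cI$ any coherent ideal sheaf with zero set $Y$.\\
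$(i)$ The group of germs along $Y$ of line bundles which are trivial on $(Y,\cO_X/\cI)$ is isomorphic to ${\rm Ker}(H^2_c(M,\cO_M)\to H^2(X,\cI))$.\\
$(ii)$ There is a natural isomorphism
\[
\mathcal P(Y,X)\cong{\rm Ker}\Big(H^2_c(M,\cO_M)\to\varprojlim_\mu H^2(X,\cI^\mu)\Big).
\]
In particular, the FPLB holds if and only if the map on the right is injective.
\end{theorem}

Koike's first criterion is contained in $(i)$, because $H_c^2(M,\cO_M)\to H^2(M,\cO_M)$ factors through $H^2(X,\cI_Y)$.

Theorem \ref{thm:coh} does not tell which pairs satisfy the FPLB, and for curves in surfaces this was left open in \cite[Questions 6.5, 6.6]{K1}. Most of this paper is devoted to that problem. Let $Y$ be a connected compact smooth hypersurface of a K\"ahler manifold $(X,\omega)$ of dimension $n\ge2$, with normal bundle $N$. If $c_1(N)=0$ in $H^2(Y,\R)$, then $N$ is unitary flat and has a flat extension $\widetilde N$ near $Y$. The {\it type} of $(Y,X)$ is then the least $k\in\{1,2,\dots,\infty\}$ such that the Ueda line bundle $U=[Y]\otimes\widetilde N^{-1}$ is non-trivial on $Y_k$; it is $\infty$ if there is no such integer.

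\begin{definition}\label{def:res}
A pair $(Y,X)$ of finite type is {\it resonant} if $N$ is torsion and the following holds. Let $(Y',X')$ be the finite cyclic covering of a tubular neighborhood of $Y$ defined by the monodromy of $N$. Let $w_j$ be local defining functions of $Y'$ with $w_j/w_l=1$ on $Y'$. Then there are $\lambda\in\C$ and local formal meromorphic functions $\phi_j$, with poles only along $Y'$, such that
\[
\phi_j-\phi_l+\lambda\log(w_j/w_l)\qquad(\log1=0)
\]
is a cocycle of integers whose class in $H^1(Y',\Z)$ is not zero.
\end{definition}

In other words, the formal closed $1$-form $d\phi_j+\lambda\,dw_j/w_j$ has integral periods along $Y'$, not all zero. For a unitary flat line bundle $F$ on $Y$, let $\delta(F)$ be its distance from the trivial bundle, for an invariant distance on ${\rm Hom}(\pi_1(Y),{\rm U}(1))$ which is Euclidean near the identity.

\begin{theorem}\label{thm:main}
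Let $Y$ be a connected compact smooth hypersurface of a K\"ahler manifold $(X,\omega)$ of dimension $n\geq2$, not necessarily compact. Assume $\int_Yc_1(N)\wedge\omega^{n-2}\ge0$, which is the case if $N$ is nef. Then the FPLB holds if and only if one of the following holds:\\
$(i)$ $c_1(N)\ne0$ in $H^2(Y,\R)$.\\
$(ii)$ $c_1(N)=0$, and $(Y,X)$ is of finite type and not resonant.\\
$(iii)$ $[Y]$ is unitary flat near $Y$, and there is $\ve>0$ such that
\begin{equation}\label{eq:dio}
\delta(N^\nu)\ge\ve^\nu\quad\text{for all $\nu\ge1$ for which $N^\nu$ is non-trivial.}
\end{equation}
\end{theorem}

Thus in finite type the FPLB holds for every non-torsion normal bundle, with no arithmetic condition.

Recall Ueda's classes of curves with $(Y^2)=0$. Class $(\alpha)$ means finite type. In infinite type, class $(\beta')$ means that $N$ is torsion. For non-torsion $N$, the class is $(\beta'')$ if $U$ is trivial near $Y$ and $(\gamma)$ otherwise.

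\begin{corollary}\label{cor:curve}
Let $Y$ be a connected compact smooth curve in any complex surface $X$. The FPLB fails if and only if $(Y^2)=0$ and the pair is resonant of class $(\alpha)$, or is of class $(\beta'')$ and violates \eqref{eq:dio} for every $\ve>0$, or is of class $(\gamma)$. In particular it holds in class $(\beta')$. It fails for every elliptic curve of class $(\alpha)$, and hence in Serre's example.
\end{corollary}

\begin{corollary}\label{cor:triv}
Let $Y$ be a connected smooth hypersurface with trivial normal bundle in a compact K\"ahler manifold of dimension at least two. Let $u\in H^1(Y,\cO_Y)$ be its first Ueda class. The FPLB fails if and only if $\C u$ contains a non-zero point of the lattice $H^1(Y,\Z)$.
\end{corollary}

These corollaries answer both questions cited above. In class $(\alpha)$ both answers occur (Example \ref{ex:ruled}).

We now describe the closest earlier work. The isomorphism in Theorem \ref{thm:coh} is given, up to sign, by Koike's class $v(\cI,L)$. Its injectivity is \cite[Proposition 5.3]{K1}, and \cite[Lemma 6.12]{K1} is a partial converse for surfaces. Case $(i)$ of Theorem \ref{thm:main} was known for compact K\"ahler surfaces \cite[Corollary 1.4]{K1}, and it is close to the formal principle of Commichau and Grauert for $1$-positive normal bundles \cite{CG}. Arithmetic sufficient conditions in class $(\beta'')$ appear in \cite[\S3]{KU} and \cite[Lemma 4.6]{K2}, and the plane blown up at nine points is treated in \cite[Proposition 6.9]{K1}. The recent papers \cite{K3,KT} contain triviality criteria for the particular bundle $U$. For elliptic curves, formal closed forms and sectorial structures are central in the classification of neighborhoods in \cite{LTT,LTV}. The main new part of Theorem \ref{thm:main} is the case of finite type.

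In type $k<\infty$ we argue as follows. A formal trivialization is a Gevrey series of order $1/k$, and in the absence of resonance its Borel transform is entire. An $L^2$ argument then gives a holomorphic trivialization. This uses a weight of growth ${\rm dist}(\cdot,Y)^{-k}$, a borderline version of Ueda's function \cite[Theorem 1]{U}. Conversely, a resonance produces an exponentially small holomorphic function on a sector, and from it a non-trivial element of $\mathcal P(Y,X)$. The Borel transform and this last construction are borrowed from the theory of irregular singular points \cite{B}. The use of increasingly steep weights goes back to \cite{AV,H}; see also \cite{O}.

In \S2 we collect preliminaries, and in \S3 we prove Theorem \ref{thm:coh}. The $L^2$ argument and the case $c_1(N)\ne0$ are in \S4. Infinite type is treated in \S5 and finite type in \S6. The corollaries and an example are in \S7.

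\section{Preliminaries}

\subsection{Notation and facts on flat line bundles}
The letters $C$ and $c$ denote positive constants which may change from line to line. For a sheaf $\mathcal F$ on $X$, $\mathcal F|_Y$ is the topological restriction, so that $H^q(Y,\mathcal F|_Y)=\varinjlim_{V\supset Y}H^q(V,\mathcal F)$. For any compact analytic set $Y$, the map
\begin{equation}\label{eq:real}
H^1(Y,\R)\to H^1(Y,\cO_Y)
\end{equation}
is injective by the maximum principle \cite[proof of Lemma 2.3]{K1}. For a compact K\"ahler manifold it is bijective.

Let $F$ be a unitary flat line bundle on a connected compact K\"ahler manifold $Y$. The K\"ahler identities and the $\del\db$-lemma hold with coefficients in $F$. Write $\|\cdot\|_m$ for the $W^{m,2}$-norm and $\|\cdot\|=\|\cdot\|_0$. For smooth sections $f$ of $F$ we have
\begin{equation}\label{eq:flat}
\|\del f\|=\|\db f\|,\qquad\|df\|_m\le C_m\|\db f\|_m,\qquad\delta(F)\|f\|\le C\|\db f\|,
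\end{equation}
with constants independent of $F$. The first relation is a K\"ahler identity. The second follows from the elliptic estimate for $\db$ applied to $\del f$ in flat frames.

The third holds by compactness when $F$ stays away from the trivial bundle. Near the trivial bundle, $F$ is given by a connection $d+\ii\theta$ with $\theta$ real harmonic and $\|\theta\|$ comparable to $\delta(F)$. Write $f=f_0+f_1$, with $f_0$ constant and $f_1$ of mean zero. The estimate follows because $df_1$ is orthogonal to $f_0\theta$ and $\|f_1\theta\|\le\frac12\|df_1\|$.

\subsection{An additive form of the FPLB}
Let $\cI$ be a coherent ideal sheaf on a complex manifold $X$ with compact zero set $Y$. Set
\[
K(\cI)={\rm Ker}\big(H^1(Y,\cO_X|_Y)\to H^1(Y,\cO_X/\cI)\big),\qquad K_\infty=\bigcap_\mu K(\cI^\mu).
\]
By the Nullstellensatz, $K_\infty$ depends only on $(Y,X)$.

\begin{lemma}\label{lem:exp}
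The map $\xi\mapsto\exp(2\pi\ii\xi)$ is an isomorphism from $K(\cI)$ onto the group of germs of line bundles trivial on $(Y,\cO_X/\cI)$, and from $K_\infty$ onto $\mathcal P(Y,X)$. A cocycle $\{\xi_{jl}\}$ defines an element of $K_\infty$ if and only if $\xi_{jl}=\hat f_j-\hat f_l$ for some formal functions $\hat f_j$.
\end{lemma}

\begin{proof}
The exponential sequences of $\cO_X|_Y$ and of $\cO_X/\cI$ both have kernel $\Z$. The map $H^1(Y,\Z)\to H^1(Y,\cO_X/\cI)$ is injective, because \eqref{eq:real} is. A line bundle trivial on $(Y,\cO_X/\cI)$ has zero Chern class, so it is the exponential of a class $\xi$, unique modulo $H^1(Y,\Z)$. The image of $\xi$ in $H^1(Y,\cO_X/\cI)$ is integral. Hence exactly one choice of $\xi$ lies in $K(\cI)$. This proves the first assertion, and it identifies $K_\infty$ with the group of germs trivial on every $Y_\mu$.

For a class in $K_\infty$, the solutions of $\xi_{jl}=f_j-f_l$ modulo $\cI^\mu$ form a projective system of non-empty finite-dimensional affine spaces. Such a system has a non-empty limit. This gives the $\hat f_j$, and their exponentials trivialize the line bundle on $Y_\infty$. The converse implications are clear.
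\end{proof}

\section{Obstruction classes and proof of Theorem \ref{thm:coh}}

Let $\iota\colon M\to X$ be the inclusion. The sequence $0\to\iota_!\cO_M\to\cO_X\to\cO_X|_Y\to0$ maps to $0\to\cI\to\cO_X\to\cO_X/\cI\to0$. We obtain a commutative diagram with exact rows
\[
\begin{CD}
H^1(X,\cO_X)@>r>>H^1(Y,\cO_X|_Y)@>v>>H^2_c(M,\cO_M)@>>>H^2(X,\cO_X)\\
@|@VVV@VVV@|\\
H^1(X,\cO_X)@>>>H^1(Y,\cO_X/\cI)@>>>H^2(X,\cI)@>>>H^2(X,\cO_X).
\end{CD}
\]
Let $K'(\cI)$ be the kernel of the third vertical map. Then $v(K(\cI))\subset K'(\cI)$.

\begin{proof}[Proof of Theorem \ref{thm:coh}]
We show that $v\colon K(\cI)\to K'(\cI)$ is bijective. An element of $K'(\cI)$ vanishes in $H^2(X,\cO_X)$, so it equals $v(\xi)$ for some $\xi$. By the lower row, the image of $\xi$ in $H^1(Y,\cO_X/\cI)$ comes from some $\xi_0\in H^1(X,\cO_X)$. Then $\xi-r(\xi_0)$ is a preimage in $K(\cI)$.

If $\xi\in K(\cI)$ and $v(\xi)=0$, then $\xi=r(\xi_0)$, and $\xi_0$ comes from a class $\theta\in H^1(X,\R)$. The image of $\theta|_Y$ under \eqref{eq:real} is zero, so $\theta|_Y=0$. Since $\xi$ is the image of $\theta|_Y$, we get $\xi=0$.

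These bijections for the ideals $\cI^\mu$ are restrictions of the single map $v$. Hence $v$ maps $K_\infty$ bijectively onto $\bigcap_\mu K'(\cI^\mu)$. Both assertions now follow from Lemma \ref{lem:exp}.
\end{proof}

\begin{remark}\label{rmk:fujiki}
The proof uses only that $X$ is compact and that $H^1(X,\R)\to H^1(X,\cO_X)$ is surjective. So Theorem \ref{thm:coh} holds whenever $b_1(X)=2h^{0,1}(X)$, for instance for manifolds bimeromorphic to compact K\"ahler manifolds.
\end{remark}

\section{An $L^2$ criterion and the case $c_1(N)\neq0$}

Until the end of \S6, $Y$ is a connected compact smooth hypersurface of a K\"ahler manifold $(X,\omega)$ of dimension $n\ge2$.

\subsection{The criterion}
Let $\omega'$ be a K\"ahler metric and $\vp$ a smooth real function, both defined on a punctured neighborhood of $Y$. For a real $(1,1)$-form $\Theta$, let $\mathfrak s(\Theta)$ be the sum of its $n-1$ smallest eigenvalues with respect to $\omega'$. We call $(\omega',\vp)$ {\it admissible} if $\omega'\ge c\,\omega$, the set $Y$ is at infinite distance for $\omega'$, $\vp\to+\infty$ along $Y$, and $\mathfrak s(\ii\del\db\vp)\ge e^{-\vp}$.

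\begin{proposition}\label{prop:L2}
Let $(\omega',\vp)$ be admissible, and let $\eta$ be a smooth $\db$-closed $(0,1)$-form on a neighborhood of $Y$. Suppose that for every $A>0$ there is a $C^1$ function $v$ on a neighborhood of $Y$ such that $|\eta-\db v|^2_{\omega'}e^{A\vp}dV_{\omega'}$ is integrable near $Y$. Then $\eta$ is $\db$-exact on a neighborhood of $Y$.
\end{proposition}

\begin{proof}
Take a small tubular neighborhood $V$ of $Y$ and a number $b$ with $\vp<b-2$ on $\del V$. Let $\chi$ be a smooth convex function with $\chi'\le1$, zero on $(-\infty,b]$ and positive on $(b,\infty)$. Put $\vp_A=\vp+A\chi(\vp)$, so that $\mathfrak s(\ii\del\db\vp_A)\ge e^{-\vp}$.

The integrals below refer to $\omega'$, while $L^2(V)$ and $W^{1,2}_0(V)$ refer to $\omega$. For $(0,1)$-forms the density $|\cdot|^2dV$ increases with the metric, so the $L^2$-norm for $\omega'$ dominates that of $L^2(V)$. Also $\|v\|_{W^{1,2}}\le C\|\db v\|_{L^2(V)}$ on $W_0^{1,2}(V)$. Hence the forms $\eta-\db v$ with $v\in W^{1,2}_0(V)$ and $\int|\eta-\db v|^2e^{\vp_A}<\infty$ make up a closed affine subspace of the weighted $L^2$ space. It is non-empty by assumption.

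Let $\eta_A=\eta-\db v_A$ be its element of least norm. On $V\setminus Y$ this form is annihilated by $\db$ and by the weighted adjoint $\db^*$, so it is smooth. Minimality also gives
\begin{equation}\label{eq:orth}
\int\langle\eta_A,\db v\rangle e^{\vp}=0\quad\text{if $v\in W^{1,2}_0(V)$ and $\db v=0$ on $\{\vp>b\}$.}
\end{equation}

For compactly supported $(0,1)$-forms $\alpha$, the Bochner--Kodaira inequality \cite[Chapter VII]{D} reads
\[
\int\mathfrak s(\ii\del\db\vp_A)|\alpha|^2e^{\vp_A}\le\int(|\db\alpha|^2+|\db^*\alpha|^2)e^{\vp_A}.
\]
By completeness near $Y$, it applies to $\rho\eta_A$, where $\rho=1$ on $\{\vp\ge b-1\}$ and $\rho=0$ on $\{\vp\le b-2\}$. This gives the first inequality in
\begin{equation}\label{eq:unif}
\int_{V\setminus Y}|\eta_A|^2e^{A\chi(\vp)}\le C\int_{\{\vp\le b-1\}}|\eta_A|^2\le C\big(1+\|v_A\|^2_{L^2(V)}\big).
\end{equation}
For the second, use \eqref{eq:orth} with $v=\rho_1^2v_A$, where $\rho_1=1$ on $\{\vp\le b-1\}$ and $\rho_1=0$ on $\{\vp\ge b\}$. The constants do not depend on $A$. In particular $\|v_A\|_{W^{1,2}}\le C(1+\|v_A\|_{L^2(V)})$.

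Suppose that $\|v_A\|_{L^2(V)}\to\infty$ along a sequence $A\to\infty$. By Rellich's theorem, a subsequence of $v_A/\|v_A\|_{L^2(V)}$ converges weakly in $W_0^{1,2}(V)$ to some $v\ne0$. By \eqref{eq:unif}, $\db v=0$ on $\{\vp>b\}$. Dividing \eqref{eq:orth} by $\|v_A\|_{L^2(V)}$ and passing to the limit gives $\db v=0$ on $V$. So $v=0$, a contradiction.

Therefore a subsequence of $v_A$ has a weak limit $v\in W^{1,2}_0(V)$. By \eqref{eq:unif}, $\db v=\eta$ almost everywhere on the neighborhood $\{\vp>b\}\cup Y$, and $v$ is smooth there by elliptic regularity.
\end{proof}

\subsection{The case $c_1(N)\ne0$}

\begin{proposition}\label{prop:pos}
If $\int_Yc_1(N)\wedge\omega^{n-2}\ge0$ and $c_1(N)\neq0$, then $K_\infty=0$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the real curvature form of a metric on $[Y]$. If the degree is zero, then $n\ge3$, and $\int_Y\Theta^2\wedge\omega^{n-3}<0$ by the Hodge--Riemann relations. The degree becomes positive when we replace $\omega$ near $Y$ by $\omega-\ve\Theta$ for small $\ve>0$. So we may assume that it is positive. Solving a Laplace equation, we arrange that $\Theta|_Y$ has constant positive trace.

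Let $\ell=-\log|s_Y|^2$, where $s_Y$ is the canonical section of $[Y]$, and put
\[
\omega'=\omega-\ii\del\db\log\ell,\qquad\vp=\ell-C_0\log\ell.
\]
Near $Y$, the metric $\omega'$ is asymptotic to the orthogonal sum of $\omega|_Y$ and $\ell^{-2}\ii\del\ell\wedge\db\ell$. The eigenvalues of $\ii\del\db\vp$ tend to $C_0$ and to those of $\Theta|_Y$. Hence $(\omega',\vp)$ is admissible for large $C_0$. A class in $K_\infty$ has Dolbeault representatives which vanish along $Y$ to any given order, so Proposition \ref{prop:L2} applies.
\end{proof}

\section{Flat normal bundles and the case of infinite type}

In \S5 and \S6 we assume that $N$ is unitary flat, with transition constants $t_{jl}\in{\rm U}(1)$.

\subsection{The Cauchy--Riemann equation on a tubular neighborhood}\label{sub:model}
If the type $k$ is finite, choose holomorphic coordinates $(z_j,w_j)$ with $Y=\{w_j=0\}$ and $t_{jl}w_l=w_j+O(w_j^{k+1})$. If $[Y]$ is unitary flat near $Y$, choose them with $t_{jl}w_l=w_j$.

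There is a smooth tubular neighborhood map from a disc bundle in $N$ to $X$ which is holomorphic on each fiber. Indeed, such maps, inducing the identity on $Y$ and on $N$, exist locally. They can be patched one chart at a time, by convex combinations in holomorphic coordinates with coefficients depending only on the base point.

Let $z$ be the resulting retraction onto $Y$ and $\{\rho_l\}$ a partition of unity on $Y$. On the $j$-th chart put $w=\sum_l\rho_l(z)t_{jl}w_l$. Then $(z,w)$ identifies a neighborhood of $Y$ with a disc bundle in $N$. The functions $z_j=z+O(w)$ and $w_j=w+O(w^{k+1})$ are holomorphic in $w$.

From now on, $\del$ and $\db$ act in $z$ with $w$ fixed, and $\del_X,\db_X$ are the operators of $X$. Solving for the vector fields which annihilate $z_j$ and $w_j$, we see that $T^{0,1}X$ is spanned by $\del/\del\bar w$ and the components of an operator
\[
P=\db+Q\,\del+B\,T,\qquad T=w^{k+1}\frac{\del}{\del w},\quad Q=\sum_{l\ge1}Q_lw^l,\quad B=\sum_{l\ge0}B_lw^l.
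\]
Here $Q_l$ maps $(1,0)$-forms to $N^{-l}$-valued $(0,1)$-forms on $Y$, and $B_l$ is an $N^{-k-l}$-valued $(0,1)$-form. The series $Q$ and $B$ are {\it convergent}, by which we mean smooth near $Y$ and holomorphic in $w$. In the unitary flat case $w=w_j$, and the term $BT$ is absent.

In finite type put $\beta=B_0$, and write $w_j=w+f_jw^{k+1}+\cdots$. Then $\db f_j=-\beta$ and $t_{jl}w_l/w_j=1+(f_l-f_j)w^k+\cdots$, where the $f_j$ are regarded as sections of $N^{-k}$. So $\beta$ represents the $k$-th Ueda class up to a non-zero factor, and it is not $\db$-exact. Replacing $w$ by $w+fw^{k+1}$ adds $\db f$ to $\beta$. We therefore assume that {\it $\beta$ is harmonic and non-zero}.

Let $\xi=[\{\xi_{jl}\}]\in K_\infty$, with $\xi_{jl}=\hat f_j-\hat f_l$, and put $g_j=\sum_l\rho_l(z)\xi_{jl}$. Then $\db_Xg_j$ is a Dolbeault representative of $\xi$. The differences $g_j-\hat f_j$ glue to a formal series $a=\sum a_\nu w^\nu$, whose coefficients are smooth sections of $N^{-\nu}$. It satisfies $Pa=\eta$, where $\eta=Pg_j$ is convergent. In degree $\nu$ this says
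\begin{equation}\label{eq:rec}
\db a_\nu+\sum_{j<\nu}Q_{\nu-j}\del a_j+\sum_{j\le\nu-k}jB_{\nu-k-j}a_j=\eta_\nu.
\end{equation}

\subsection{Infinite type}

\begin{proposition}\label{prop:inf}
A pair of infinite type satisfies the FPLB if and only if condition $(iii)$ of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
By the proof of Lemma \ref{lem:exp}, $U\in\mathcal P(Y,X)$. So the FPLB forces $[Y]$ to be unitary flat near $Y$, and we assume this.

Suppose that \eqref{eq:dio} holds, and let $\xi$ and $a$ be as above. The second sum in \eqref{eq:rec} is absent and $\|\del a_j\|=\|\db a_j\|$. Hence $\|\db a_\nu\|$ grows at most geometrically. When $N^\nu$ is trivial, subtract from $a_\nu$ its mean; this does not change $Pa$. By \eqref{eq:dio} and \eqref{eq:flat}, $\|a_\nu\|_1$ now grows at most geometrically. So $a$ converges in $W^{1,2}$ near $Y$, the functions $g_j-a$ are holomorphic, and $\xi=0$.

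Suppose that \eqref{eq:dio} fails for every $\ve$. Then there are $\nu_1<\nu_2<\cdots$ with $0<\delta(N^{\nu_p})\le p^{-2\nu_p}$, and $N$ is not torsion. Choose $c_{pj}\in{\rm U}(1)$ with $|c_{pj}w_j^{\nu_p}-c_{pl}w_l^{\nu_p}|\le Cp^{-2\nu_p}|w_j|^{\nu_p}$. The series $\hat f_j=\sum_pp^{\nu_p}c_{pj}w_j^{\nu_p}$ diverge, and their differences converge. Global formal functions are constant, since $H^0(Y,N^{-\nu})=0$ for $\nu\ge1$. Hence $\{\hat f_j-\hat f_l\}$ defines a non-zero element of $K_\infty$.
\end{proof}

\section{The case of finite type and proof of Theorem \ref{thm:main}}

In this section the type $k$ is finite, and the notation is that of \S\ref{sub:model}.

\subsection{A weight of critical growth}

\begin{lemma}\label{lem:weight}
There is an admissible pair with $\vp\le C|w|^{-k}$ and $\omega'\le C|w|^{-2k-2}\omega$.
\end{lemma}

\begin{proof}
Start with the section $\tau=w^{-k}$ of $\widetilde N^{-k}$. Since $\tau-w_j^{-k}$ is smooth, $\db_X\tau$ is smooth across $Y$. Its pull-back to $Y$ is the closed form $-k\beta$.

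We add to $\tau$ a smooth section vanishing on $Y$, so that the pull-back of $\del_X\db_X\tau=d\db_X\tau$ to the leaves $\{w={\rm const}\}$ becomes $O(|w|^{k+1})$. Suppose that this pull-back is
\[
\sum_{p+q=l}\sigma_{pq}w^p\bar w^q+O(|w|^{l+1}),\qquad1\le l\le k.
\]
The forms $\sigma_{pq}$ on $Y$ have values in unitary flat line bundles. They are $d$-exact, as one sees from the Taylor expansion of the pull-back of $\db_X\tau$. They are of type $(1,1)$, because on the leaves $dw_j=O(|w|^{k+1})$ and $dz_j=dz+O(|w|)$. So $\sigma_{pq}=\del\db f_{pq}$ for some $f_{pq}$. Subtracting $\sum f_{pq}w^p\bar w^q$ from $\tau$ removes the terms of degree $l$, and we proceed up to $l=k$.

Now measure forms in the coframe $(dz_j,\del_X\tau)$, in which $dw_j=O(|w|^{k+1})$. Then
\[
\del_X\db_X\tau=O(|\tau|^{-1-1/k}),\qquad\db_X\tau=-k\beta+o(1).
\]
Put $\Theta_1=\ii\del_X\tau\wedge\overline{\del_X\tau}$ and $\Theta_2=k^2\ii\,\bar\beta\wedge\beta$. The form $\omega_Y=\omega|_Y+\Theta_2$ is K\"ahler on $Y$, and
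\[
\omega':=\omega+\ii\del_X\db_X|\tau|^2=\omega_Y+\Theta_1+o(1).
\]
This metric has the required bounds. It is complete near $Y$, since $|d\tau|_{\omega'}$ is bounded.

As $\beta\ne0$, there is a real function $\psi$ on $Y$ such that $\Theta_2+\ii\del\db\psi$ has constant positive trace for $\omega_Y$. Let $b=1-1/(2k)$ and
\[
\vp=|\tau|-|\tau|^b+\ve|\tau|^{b-2}\psi(z).
\]
For large $t\in\C$, the function $|t|-|t|^b$ has bounded gradient, and its real Hessian is at least $c|t|^{b-2}$. Since $b-2>-1-1/k$, we get, for small $\ve>0$,
\[
|\tau|^{2-b}\ii\del_X\db_X\vp\ge c\,\Theta_1+\ve(\Theta_2+\ii\del\db\psi)-o(1)\omega',
\]
with $c$ independent of $\ve$. When $\ve$ is small, the largest eigenvalue on the right is asymptotic to $c$, and the sum of the others tends to a positive constant. Hence $\mathfrak s(\ii\del_X\db_X\vp)\ge c|\tau|^{b-2}\ge e^{-\vp}$ near $Y$.
\end{proof}

\subsection{Gevrey estimates}
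In the next two lemmas, $a=\sum_{\nu\geq0}a_\nu w^\nu$ is any formal series with smooth coefficients such that $\eta=Pa$ is convergent.

\begin{lemma}\label{lem:gev}
For every $m$ there is $R$ such that $\|a_\nu\|_{m+1}\le R^{\nu+1}(\nu!)^{1/k}$ for all $\nu$.
\end{lemma}

\begin{proof}
We first prove that, for sections $f$ of $N^{-\nu}$ and $f'$ of $N^{-\nu-k}$,
\begin{equation}\label{eq:key}
\|f\|\le C(\|\db f\|+\|\alpha\|),\qquad\alpha:=\db f'+\beta f,
\end{equation}
with $C$ independent of $\nu$. There is $\delta_0>0$ such that, for each $\nu$, either $\delta(N^\nu)\ge\delta_0$, or $\delta(N^{\nu+k})\ge\delta_0$, or $N^{\nu+k}$ is trivial. This is clear if $N$ is torsion; otherwise take $\delta_0=\delta(N^k)/2$.

In the first case \eqref{eq:key} follows from \eqref{eq:flat}. In the other two we may assume $\|f'\|\le C\|\db f'\|$, after subtracting a constant from $f'$ if necessary. Since $\db^*\beta=0$,
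\[
\|\beta f\|^2=(\alpha,\beta f)-(f',\db^*(\beta f))\le\|\alpha\|\,\|\beta f\|+C(\|\alpha\|+\|\beta f\|)\|\del f\|.
\]
Thus $\|\beta f\|\le C(\|\alpha\|+\|\db f\|)$. The Poincar\'e inequality for $|f|$ gives $\|f\|\le C(\|\beta f\|+\|df\|)$, and \eqref{eq:key} follows.

After multiplying $w$ by a constant, we may assume that the $C^m$-norms of $Q_l,B_l,\eta_l$ are bounded. Put $x_\nu=\|a_\nu\|_{m+1}$, $y_\nu=\|da_\nu\|_m$ and $S_\nu=1+\sum_{j<\nu}x_j$. By \eqref{eq:flat} and \eqref{eq:rec},
\[
y_\nu\le C\Big(1+\sum_{j<\nu}y_j+\nu\sum_{j\le\nu-k}x_j\Big).
\]
For $\nu\geq1$, applying this $k$ times gives $y_\nu,\dots,y_{\nu+k-1}\le C\nu S_\nu$. Equation \eqref{eq:rec} in degree $\nu+k$, divided by $\nu$, then gives $\|\db(a_{\nu+k}/\nu)+\beta a_\nu\|\le CS_\nu$. By \eqref{eq:key}, $\|a_\nu\|\le C(y_\nu+S_\nu)$. Therefore
\[
x_\nu\le C\Big(S_\nu+\nu\sum_{j\le\nu-k}x_j\Big).
\]
The lemma follows by induction, because $\nu((\nu-k)!)^{1/k}\le k(\nu!)^{1/k}$ for $\nu\ge k$.
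\end{proof}

\begin{lemma}\label{lem:almost}
Suppose that $\|a_\nu\|_{C^m}\le C\ve^\nu\nu^{\nu/k}$ for some $m\ge1$ and $\ve>0$. Then there is a $C^m$ function $\tilde a$ near $Y$ with
\[
|\del\tilde a/\del\bar w|+|P\tilde a-\eta|=O\big(\exp(-c(\ve|w|)^{-k})\big),
\]
where $c$ depends only on $k$. If $a=O(w^q)$, then the derivatives of $\tilde a$ of order at most $m$ with respect to $z$ and $\log w$ are $O(|w|^q)$.
\end{lemma}

\begin{proof}
Let $r_\nu=(4\ve\nu^{1/k})^{-1}$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\tilde a=a_0+\sum_{\nu\ge1}\chi(|w|/r_\nu)a_\nu w^\nu$. We have $\|a_\nu\|_{C^m}|w|^\nu\le C2^{-\nu}$ for $|w|\le2r_\nu$. Differentiation and division by $w^q$ cost only powers of $\nu$. This gives the regularity and the last assertion.

For small $r$, let $p$ be the integer part of $(4\ve r)^{-k}$. On $|w|=r$, the terms with $\nu\le p$ are not cut off, and the others contribute $O(r^{-1}p2^{-p})$ to the first derivatives. The form $P(\sum_{\nu\le p}a_\nu w^\nu)-\eta$ is holomorphic in $w$, divisible by $w^{p+1}$, and bounded on $|w|\le2r$ independently of $r$. By the Schwarz lemma it is $O(2^{-p})$ on $|w|=r$.
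\end{proof}

\subsection{Resonance in terms of $P$}\label{sub:res}
In this subsection $N$ is trivial. For a real harmonic $1$-form $\theta$ on $Y$, we write $h$ for a multivalued primitive. The pair is resonant if and only if, for some $\theta\ne0$ with integral periods, the equation
\begin{equation}\label{eq:res}
P(\phi-h)=0,\qquad\phi=\lambda\log w+\sum_{\nu\ge-m}\phi_\nu(z)w^\nu,
\end{equation}
has a formal solution with smooth coefficients. To see this, write the integral cocycle as $h_l-h_j$ with $dh_j=\theta$, and put $\phi=\phi_j+\lambda\log w_j+h_j$. For the converse, note that a local Laurent series annihilated by $P$ is a formal meromorphic function. Indeed, its leading coefficient $f$ is holomorphic, so one can subtract $f(z_j)w_j^\nu$ and continue.

By the analogue of \eqref{eq:rec}, the coefficients $\phi_\nu$ with $\nu<\min(0,k-m)$ are constant. If $m>k$, the equation in degree $k-m$ reads $\db\phi_{k-m}=m\phi_{-m}\beta$, which forces $\phi_{-m}=0$. So we may take $m=k$. The harmonic part of the equation in degree $0$ is
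\begin{equation}\label{eq:lead}
\theta^{0,1}=-k\phi_{-k}\beta.
\end{equation}
In particular $\phi_{-k}$ is a non-zero constant.

Conversely, suppose that $\theta\ne0$ has integral periods and that $2\pi\ii\,\theta^{0,1}=\kappa\beta$ with $\kappa\in\C$. We try to solve \eqref{eq:res}, starting from $\phi=-\kappa w^{-k}/(2\pi\ii k)$. At each stage,
\begin{equation}\label{eq:step}
P(\phi-h)=w^q\gamma,\qquad q\ge1,
\end{equation}
with $\gamma=\gamma_0+O(w)$ convergent. If $\gamma_0=\db f+c_0\beta$ for a constant $c_0$, then subtracting $fw^q+c_0\int w^{q-k-1}dw$ from $\phi$ increases $q$. So either the pair is resonant, or after finitely many steps we reach \eqref{eq:step} with
\begin{equation}\label{eq:stop}
\gamma_0\notin{\rm Image}\,\db+\C\beta.
\end{equation}

\subsection{The non-resonant case}
For a series $x=\sum_{\nu\ge1}x_\nu w^\nu$ with coefficients in a Banach space, the Borel transform is
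\[
\check x(\zeta)=\sum_{\nu\ge1}x_\nu\frac{\zeta^{\nu/k-1}}{\Gamma(\nu/k)},
\]
where $\zeta$ lies in the $k$-sheeted covering of $\C^*$. It turns $T$ into multiplication by $k\zeta$, and products into convolutions $\int_0^\zeta\check x(\zeta-\zeta')\check y(\zeta')d\zeta'$. Multiplication of $x$ by $w$ does not change the radius of convergence of $\check x$. If $x$ converges, this radius is infinite.

We say that $x$ is {\it regular at} $\zeta_0$ if $\check x$ converges for $0<|\zeta|<|\zeta_0|$ and extends holomorphically across $\zeta_0$. By the convolution formula, multiplication by a convergent series preserves this property.

\begin{lemma}\label{lem:volt}
Let $L_0(w),L_1(w)$ be convergent power series of bounded operators between two Hilbert spaces. Suppose that $y=(L_0+L_1T)x$ converges and that $\check x$ converges for $0<|\zeta|<|\zeta_0|$. If $L_0(0)+k\zeta_0L_1(0)$ is bounded below, then $x$ is regular at $\zeta_0$.
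\end{lemma}

\begin{proof}
The transformed equation is
\[
(L_0(0)+k\zeta L_1(0))\check x(\zeta)+\int_0^\zeta\big(\check L_0(\zeta-\zeta')+k\zeta'\check L_1(\zeta-\zeta')\big)\check x(\zeta')d\zeta'=\check y(\zeta),
\]
where $\check L_j$ is the transform of $L_j-L_j(0)$. The kernel is $O(|\zeta-\zeta'|^{1/k-1})$. The operator in the first term has a holomorphic left inverse near $\zeta_0$, which we apply to the equation.

Let $\zeta_1=(1-\ve)\zeta_0$ and $\Delta=\{\zeta_1+t\zeta_0:0<|t|<2\ve,\ |\arg t|<\pi/4\}$. Split the integral at $\zeta_1$. The part from $0$ to $\zeta_1$ is a known bounded holomorphic function on $\Delta$. The part from $\zeta_1$ to $\zeta$ is an operator of norm $O(\ve^{1/k})$ on bounded holomorphic functions on $\Delta$. For small $\ve$, the equation therefore has a bounded holomorphic solution on $\Delta$. By the same estimate, this solution agrees with $\check x$ on the segment $(\zeta_1,\zeta_0)$.
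\end{proof}

Let $\Sigma$ be the unit circle bundle of $N$, with fiber coordinate $u$, foliated by the leaves $\{u={\rm const}\}$. Let $\mathcal E$ be the completion of $C^\infty(\Sigma)$ for the norm $(\|f\|^2+\|df\|^2)^{1/2}$, where $d$ is taken along the leaves.

\begin{lemma}\label{lem:nontors}
If $N$ is not torsion and $\kappa\ne0$, then the leafwise operator $\db+\kappa u^k\beta\colon\mathcal E\to L^2$ is bounded below.
\end{lemma}

\begin{proof}
It is the $(0,1)$-part of the leafwise flat unitary connection $\nabla=d+\kappa u^k\beta-\overline{\kappa u^k\beta}$. Stokes' theorem, applied to $\nabla f\wedge\overline{\nabla f}\wedge(\omega|_Y)^{n-2}\wedge d\arg u$, gives $\|\nabla f\|^2=2\|\nabla^{0,1}f\|^2$. So it suffices to prove $\|f\|\le C\|\nabla f\|$.

Let $\chi$ be the monodromy of the bundle in which $\beta$ takes values; its image is infinite. The periods of $\beta$ satisfy $I(gg')=I(g)+\chi(g)I(g')$ for $g,g'\in\pi_1(Y)$. Hence
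\[
I([g,g'])=(1-\chi(g'))I(g)-(1-\chi(g))I(g').
\]
If all these numbers vanished, $I$ would be a multiple of $1-\chi$, and $\beta$ would be exact. So the periods on the commutator subgroup form a non-zero subgroup of $\C$. It is stable under the image of $\chi$. Its closure is therefore invariant under all rotations, and equals $\C$.

Loops in the commutator subgroup lift to closed loops in the leaves. The holonomy of $\nabla$ along such a lift is $\exp(-2\ii\,{\rm Im}(\kappa u^kI(g)))$. So each point of $\Sigma$ lies on a leafwise loop with non-trivial holonomy. Move this loop with its base point $p$ in a small open set $W\subset\Sigma$, so that the position at each fixed time is a local diffeomorphism of $W$. Then $|f(p)|\le C\int|\nabla f|$, the integral being over the loop through $p$. Hence $\|f\|_{L^2(W)}\le C\|\nabla f\|$. Finitely many such $W$ cover $\Sigma$.
\end{proof}

\begin{proposition}\label{prop:nonres}
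If $(Y,X)$ is not resonant, then $K_\infty=0$.
\end{proposition}

\begin{proof}
Let $\xi,g_j,a$ be as in \S\ref{sub:model}, and put $a'=a-a_0$, so that $Pa'$ converges. Let $\varrho$ be the radius of convergence in $\zeta$ of $\sum_{\nu\ge1}\|a_\nu\|_1\zeta^{\nu/k}/\Gamma(\nu/k)$. By Lemma \ref{lem:gev}, $\varrho>0$. We claim that $\varrho=\infty$.

Suppose not. It suffices to find, for each $\zeta_0$ with $|\zeta_0|=\varrho$, an integer $q\geq0$ such that $w^qa'$ is regular at $\zeta_0$. By compactness a single $q$ then works on the whole circle, which contradicts the definition of $\varrho$. Put $\kappa=k\zeta_0$.

If $N$ is not torsion, regard sections of $N^{-\nu}$ as functions on $\Sigma$, and $w$ as a scalar variable. Then $a'$ has coefficients in $\mathcal E$, and it is regular at $\zeta_0$ by Lemmas \ref{lem:volt} and \ref{lem:nontors}.

If $N$ is torsion, we pass to $(Y',X')$, which does not change $\varrho$. So assume that $N$ is trivial. If $\db+\kappa\beta$ is injective on $W^{1,2}(Y)$, it is bounded below by ellipticity, and Lemma \ref{lem:volt} applies.

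Otherwise the unitary flat connection $d+\kappa\beta-\overline{\kappa\beta}=d+2\pi\ii\theta$ has a non-zero parallel section. So $\theta\ne0$ has integral periods. By \S\ref{sub:res} there is a finite sum $\phi$ satisfying \eqref{eq:step} and \eqref{eq:stop}. Write $\phi=\phi'+\phi''$, where $\phi'$ depends only on $w$, and $\phi''$ is a polynomial in $w$ with smooth coefficients. Then $p=2\pi\ii\,T\phi'$ is a polynomial with $p(0)=\kappa$. The series $g=\exp(2\pi\ii(\phi''-h))$ is single-valued, convergent and invertible, and
\[
g^{-1}Pg=\db+Q\del+B(T-p)+2\pi\ii\,w^q\gamma.
\]
Write $a'=g(x_0+x_1)$, where $x_0\in w\C[[w]]$ and the coefficients of $x_1$ have mean zero. Put $x_2=(T-p)x_0$ and $x_3=w^qx_0$. Then
\[
(g^{-1}Pg)x_1+Bx_2+2\pi\ii\,\gamma x_3=g^{-1}Pa'
\]
is convergent. This is an equation as in Lemma \ref{lem:volt} for $x=(x_1,x_2,x_3)$, with values in the sum of $\C^2$ and the functions of mean zero in $W^{1,2}(Y)$. The operator $L_0(0)+\kappa L_1(0)$ is
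\[
(x_1,x_2,x_3)\mapsto\db x_1+\beta x_2+2\pi\ii\,\gamma_0x_3.
\]
It has closed range and is injective by \eqref{eq:stop}. So $x$ is regular at $\zeta_0$, and so is $w^qa'=g(x_3+w^qx_1)$. This proves the claim.

Thus $\|a_\nu\|=O(\ve^\nu\nu^{\nu/k})$ for every $\ve>0$. The same holds for $\|a_\nu\|_{C^1}$, by Lemma \ref{lem:gev} and the inequality $\|a_\nu\|_{C^1}^2\le C\|a_\nu\|\,\|a_\nu\|_{2n+2}$. By Lemma \ref{lem:almost}, for every $A$ there is a $C^1$ function $\tilde a$ with $\db_X(g_j-\tilde a)=O(\exp(-A|w|^{-k}))$. Lemma \ref{lem:weight} and Proposition \ref{prop:L2} now give $\xi=0$.
\end{proof}

\subsection{The resonant case}
The formal solution of \eqref{eq:res} need not converge. We show that it nevertheless produces a holomorphic function on a sector.

\begin{lemma}\label{lem:sector}
Suppose that $N$ is trivial and $(Y,X)$ is resonant. Then there is an open sector $S$ of opening $\pi/k$ in the $w$-plane, and a nowhere vanishing holomorphic function $\Phi$ on an open subset of $X$, with the following property. For every closed subsector $S'$ of $S$, the function $\Phi$ is defined on $Y\times S'$ for small $|w|>0$, and it is $O(\exp(-c|w|^{-k}))$ there.
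\end{lemma}

\begin{proof}
Take a solution of \eqref{eq:res}. Dividing it by an integer, we may assume that the periods of $\theta$ generate $\Z$.

{\it Step 1: coordinates.} Put
\[
t=\lambda\log w+\sum_{\nu\le2k}\phi_\nu w^\nu,\qquad a=\phi-t,\qquad E=P(t-h)=-Pa.
\]
Then $E$ is convergent and $O(w^{2k+1})$. Let $S$ be a component of $\{{\rm Im}(\phi_{-k}w^{-k})>0\}$. On a slightly larger sector, $t$ and $\del t/\del w$ are asymptotic to $\phi_{-k}w^{-k}$ and its derivative. So $(z,t)$ are coordinates on an open set $Y\times\{{\rm Im}\,t>c_0\}$, which contains each $Y\times S'$ near $Y$.

In the rest of the proof, $\del$ and $\db$ act in $z$ with $t$ fixed. Then $T^{0,1}X$ is spanned by $\del/\del\bar t$ and the components of
\[
P'=\db+Q\del+(\db h+Q\del h+E)\frac{\del}{\del t}.
\]
Here $Q=O(|t|^{-1/k})$ and $E=O(|t|^{-2})$ are holomorphic in $t$, and all their derivatives satisfy the same bounds.

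Let $\widetilde Y$ be the infinite cyclic covering on which $h$ is single-valued. Let $\sigma$ be the deck transformation with $h\circ\sigma=h+1$. For $s\in\C$, the graph $t=s+h+v$ over $\widetilde Y$ is a complex hypersurface when
\begin{equation}\label{eq:leaf}
\db v=\mathcal N_s(v):=E(z,s+h+v)-Q(z,s+h+v)\del v.
\end{equation}
We will solve this equation for large ${\rm Im}\,s$.

{\it Step 2: a left inverse of $\db$ on $\widetilde Y$.} Take a connected smooth domain $D_0\Subset\widetilde Y$ containing $h^{-1}([-1,1])$, and put $D_j=\sigma^j(D_0)$. Let $[\,\cdot\,]_j$ be the norm of the Banach algebra $W^{m,2}(D_j)$, where $m=n+1$. Set
\[
\langle\alpha\rangle_\ve=\sum_{j\in\Z}\max(1,e^{\ve j})[\alpha]_j.
\]
If $v\to0$ as $h\to+\infty$, the Poincar\'e inequality gives
\begin{equation}\label{eq:sup}
\max(1,e^{\ve j})[v]_j\le C\langle dv\rangle_\ve\qquad(\ve\geq0).
\end{equation}

For a square integrable $(0,1)$-form $\alpha$, let $dv$ be the orthogonal projection of $2\alpha$ onto the closed space of exact $L^2$ forms. Suppose first that $\alpha$ is supported in $D_0$. For large $j$, the form $dv$ is orthogonal to $d(\chi(h)(v-v_j))$. Here $v_j$ is the mean of $v$ on $D_j$, and $\chi$ increases from $0$ to $1$ on $[j,j+1]$. This gives
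\[
\int_{\{h>j+1\}}|dv|^2\le C\int_{D_j}|dv|^2.
\]
If $D_0\subset\{|h|<j_0\}$, the energy on $\{h>j+j_0\}$ is thus at most $C/(C+1)$ times the energy on $\{h>j-j_0\}$. So it decays exponentially, and the same holds at the other end. Interior estimates for $d^*dv=2d^*\alpha$ give $[dv]_j\le Ce^{-2\ve_0|j|}[\alpha]_0$ for some $\ve_0>0$.

Now use a partition of unity, and normalize $v$ to tend to $0$ as $h\to+\infty$. We obtain a linear operator $G\colon\alpha\mapsto v$, commuting with $\sigma$, such that
\[
\langle dG\alpha\rangle_\ve\le C\langle\alpha\rangle_\ve\qquad(0\le\ve\le\ve_0).
\]
Let $\mathcal B$ be the set of functions $v$ with $\langle dv\rangle_0\le1$ and $v\to0$ as $h\to+\infty$. Then $G\db v=v$ on $\mathcal B$, because $\db v-\del v$ is orthogonal to exact $L^2$ forms. For compactly supported $v$, this is a K\"ahler identity. In general $v$ is bounded, and one uses cut-off functions $\chi(h/R)$, whose differentials tend to $0$ in $L^2$ as $R\to\infty$.

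{\it Step 3: a fixed point.} Expand $E$ and $Q$ in powers of $v$. Using \eqref{eq:sup} and $\sum_j|s+j|^{-2}=o(1)$, we get, for $v,v'\in\mathcal B$ and as ${\rm Im}\,s\to+\infty$,
\begin{equation}\label{eq:lip}
\langle\mathcal N_s(v)\rangle_0=o(1),\qquad\langle\mathcal N_s(v)-\mathcal N_s(v')\rangle_\ve\le o(1)\langle d(v-v')\rangle_\ve.
\end{equation}
So for $s$ in an upper half-plane, $G\mathcal N_s$ has a unique fixed point $v_s\in\mathcal B$. It is holomorphic in $s$, and $v_{s+1}=\sigma^*v_s$. The remainder $R_s=\db v_s-\mathcal N_s(v_s)$ is bounded and holomorphic in $s$, and $R_{s+1}=\sigma^*R_s$.

{\it Step 4: the remainder vanishes.} Apply Lemmas \ref{lem:gev} and \ref{lem:almost} to $a$. We get a function $\tilde a$ which is $O(|t|^{-2})$ together with its derivatives of order at most $m+2$ in $(z,t)$. Moreover $\Psi=t+\tilde a-h$ satisfies $|P'\Psi|+|\del\Psi/\del\bar t|=O(e^{-c|t|})$.

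For large ${\rm Im}\,s$, the level set $\Psi=s$ is a graph $t=s+h+\tilde v$. By the implicit function theorem, $\tilde v=O(|s+h|^{-2})$ in $C^{m+2}$, so $\tilde v\in\mathcal B$. Put $\widetilde R=\db\tilde v-\mathcal N_s(\tilde v)$. Applying $\db+Q\del$ to $\Psi=s$ along the graph gives
\[
0=P'\Psi+\frac{\del\Psi}{\del t}\widetilde R+O\Big(\Big|\frac{\del\Psi}{\del\bar t}\Big|\Big).
\]
Hence $\widetilde R=O(e^{-c|h|})$, locally uniformly in $s$. As $\widetilde R$ is bounded in $C^{m+1}$, interpolation shows that $\langle\widetilde R\rangle_\ve$ is locally bounded in $s$, for some $\ve\in(0,\ve_0]$.

We have $\tilde v-G\mathcal N_s(\tilde v)=G\widetilde R$. Iterating $G\mathcal N_s$ from $\tilde v$ and using \eqref{eq:lip}, we obtain $\langle d(v_s-\tilde v)\rangle_\ve\le C\langle\widetilde R\rangle_\ve$. Therefore $\langle R_s\rangle_\ve\le C\langle\widetilde R\rangle_\ve$.

Fix a point of $\widetilde Y$, and let $f(s)$ be a component of $R_s$ at this point. It is a bounded holomorphic function on a half-plane. Since $R_{s+j}=(\sigma^j)^*R_s$, it decays exponentially as ${\rm Re}\,s\to+\infty$ on a horizontal line. On this line $\int\log|f|\,(1+|s|^2)^{-1}|ds|=-\infty$, so $f\equiv0$. Thus $v_s$ solves \eqref{eq:leaf}.

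{\it Step 5: the function $\Phi$.} Put $v(z,t')=v_{t'-h(\tilde z)}(\tilde z)$, where $\tilde z$ is any lift of $z$. This function is well defined, bounded, of class $C^1$, and holomorphic in $t'$. By Cauchy's estimate, the equation $t=t'+v(z,t')$ can be solved on a smaller half-plane as $t'=\phi^*(z,t)=t+O(1)$.

The function $\phi^*-h$ is holomorphic in $t$, and it is constant on each graph $t=s+h+v_s$. By \eqref{eq:leaf}, $P'(\phi^*-h)=0$. So $\Phi=\exp(2\pi\ii(\phi^*-h))$ is single-valued and holomorphic, and $|\Phi|\le Ce^{-2\pi{\rm Im}\,t}$.
\end{proof}

\begin{proposition}\label{prop:res}
If $(Y,X)$ is resonant, then $K_\infty$ is infinite-dimensional.
\end{proposition}

\begin{proof}
First, global formal functions are constant. Indeed, suppose that $Pa=0$ and that $a$ has order $\nu\ge1$. By \eqref{eq:rec}, the sections $a_\nu,\dots,a_{\nu+k-1}$ are parallel and $\db a_{\nu+k}=-\nu a_\nu\beta$. This is impossible, since $\beta$ is not exact.

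Let $m$ be the order of $N$, and apply Lemma \ref{lem:sector} to $(Y',X')$. The deck group multiplies $w$ by the $m$-th roots of unity. Let $\vartheta$ be the direction bisecting $S$. Let $\chi_0(\arg w)$ increase from $0$ to $1$ in a short interval around $\vartheta$. The corresponding thin sector of $X'$ embeds in $X$. So $\Phi\,\db_X\chi_0$, extended by zero, is a smooth $\db_X$-closed form near $Y$ which vanishes to infinite order along $Y$. The Taylor series of its local primitives are formal holomorphic functions. Hence its class lies in $K_\infty$.

Suppose that this form equals $\db_Xv$ near $Y$. The Taylor series of $v$ is a global formal function, so we may assume that $v$ vanishes to infinite order along $Y$. Restrict to one fiber disc of $X'$. There
\[
\frac{\del v}{\del\bar w}=\sum_l\Phi_l\frac{\del\chi_l}{\del\bar w}=O(\exp(-c|w|^{-k})),
\]
where $\Phi_l$ and $\chi_l$ are the translates of $\Phi$ and $\chi_0$ by the deck group, centered at the directions $\vartheta_l=\vartheta+2\pi l/m$. The Cauchy--Pompeiu formula for $v/w^\nu$ gives $|v|\le C^{\nu+1}\nu^{\nu/k}|w|^\nu$ on a smaller disc, for all $\nu\ge1$. Thus $v=O(\exp(-c|w|^{-k}))$.

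On the universal covering of the punctured disc, with $l$ running over $\Z$, put
\[
v_j=v-\sum_{l>j}\chi_l\Phi_l+\sum_{l\le j}(1-\chi_l)\Phi_l.
\]
The sums are locally finite. The function $v_j$ is holomorphic and $O(\exp(-c|w|^{-k}))$ near $0$ on each closed subsector of
\[
\vartheta_j-\frac{\pi}{2k}<\arg w<\vartheta_{j+1}+\frac{\pi}{2k}.
\]
This sector has opening greater than $\pi/k$, so $v_j=0$ by the Phragm\'en--Lindel\"of principle (Watson's lemma, see \cite{B}). Then $\Phi=v_0-v_{-1}=0$ on the fiber, a contradiction.

The same argument applies to any non-zero polynomial in $\Phi$ without constant term. So the classes given by $\Phi,\Phi^2,\dots$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:exp}, the FPLB means $K_\infty=0$. Proposition \ref{prop:pos} treats the case $c_1(N)\ne0$. If $c_1(N)=0$, apply Proposition \ref{prop:inf} in infinite type, and Propositions \ref{prop:nonres} and \ref{prop:res} in finite type.
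\end{proof}

\section{Examples and Discussions}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
If $(Y^2)<0$, then $Y$ is exceptional by Grauert's criterion, and Peternell's theorem gives the FPLB.

In any case $Y$ has a K\"ahler neighborhood. Indeed, a small transversal disc defines a line bundle near $Y$ of degree one on $Y$. Choose a curvature form of it which is positive on $T_Y$, and add a large multiple of $\ii\del_X\db_X|s_Y|^2$. So Theorem \ref{thm:main} applies when $(Y^2)\ge0$. In class $(\beta')$, the bundle $[Y]$ is unitary flat near $Y$ by \cite[Theorem 3]{U}, and \eqref{eq:dio} holds because $N$ is torsion. This gives the list.

Let $Y$ be elliptic of finite type $k$. Then $H^1(Y,N^{-k})\ne0$, so $N$ is torsion. The curve $Y'$ is elliptic, so $H^{0,1}(Y')$ is spanned by $\beta$. The construction in \S\ref{sub:res} can therefore be started with any non-zero integral class, and \eqref{eq:stop} never occurs. Hence the pair is resonant.
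\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triv}]
We use a standard construction of closed meromorphic forms; compare \cite{CLPT}. Choose $w_j$ with $w_j/w_l=1$ on $Y$. The principal parts $1/w_j$ define a class in $H^1(X,\cO_X)$ whose restriction to $Y$ is $u$. Let $\kappa\in\C^*$. Since $H^1(X,\R)\to H^1(X,\cO_X)$ is onto, there are local holomorphic functions $f_j$ such that the functions $\phi_j=\kappa/w_j+f_j$ differ by real constants. The class of these constants in $H^1(Y,\R)$ corresponds to $\kappa u$ under \eqref{eq:real}.

If $u=0$, we can adjust the $\phi_j$ by constants so that they glue near $Y$. Then $[Y]$ is trivial near $Y$, and the FPLB holds by Theorem \ref{thm:main} $(iii)$.

If $u\ne0$, the type is $1$. When $\kappa u$ is a lattice point, we can make the differences of the $\phi_j$ integers, so the pair is resonant. When $\C u$ contains no non-zero lattice point, the pair is not resonant, by \eqref{eq:lead}.
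\end{proof}

\subsection{Ruled surfaces and remaining questions}

\begin{example}\label{ex:ruled}
Let $Z$ be a compact Riemann surface of genus $g\ge1$, and let $u=[\{u_{jl}\}]\in H^1(Z,\cO_Z)$ be non-zero. Compactify the affine bundle $\tau_j=\tau_l+u_{jl}$ to a ruled surface $X_u$, and let $Y$ be the section at infinity. Its normal bundle is trivial and its first Ueda class is $u$, so the pair is of class $(\alpha)$.

For $g=1$ this is Serre's example, and the FPLB fails. For $g\ge2$, Corollary \ref{cor:triv} shows that it fails for a countable dense set of $[u]\in\mathbb P^{g-1}$ and holds for all other $[u]$. The mechanism is easy to see here. One can take $P=\db+\beta T$, and the equation $Pa=\eta$ becomes $(\db+\zeta\beta)\check a=\check\eta$. Poles of $\check a$ can occur only where $\db+\zeta\beta$ defines the trivial line bundle.
\end{example}

\begin{remark}
Let $X$ be a compact K\"ahler surface and $Y$ the support of an effective divisor $D$. If the FPLB holds, then $\bigcup_\mu\Gamma(X,K_X\otimes[\mu D])$ is dense in $\Gamma(M,K_M)$. Indeed, a continuous functional on $\Gamma(M,K_M)$ is given by a compactly supported current, hence by a class in $H_c^2(M,\cO_M)$. If it annihilates the meromorphic forms, this class vanishes in every $H^2(X,\cO_X(-\mu D))$ by Serre duality. It is then zero by Theorem \ref{thm:coh}, and the Hahn--Banach theorem gives the density.

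The discussion before \cite[Question 6.5]{K1} states that this density is impossible in class $(\alpha)$. Example \ref{ex:ruled} shows that it does occur when $g\ge2$.
\end{remark}

We have not obtained a geometric classification for singular $Y$, or for hypersurfaces of negative degree when $n\ge3$. For these, Theorem \ref{thm:coh} is our only criterion. We also do not know whether the criterion in Theorem \ref{thm:coh} $(ii)$ is sufficient on compact manifolds other than those of Remark \ref{rmk:fujiki}. On any compact manifold it forces $K_\infty$ to lie in the finite-dimensional image of $H^1(X,\cO_X)$, by the diagram in \S3. So a positive answer to the following would settle this point.

\begin{question}
Is $K_\infty$ either zero or infinite-dimensional for every compact analytic subset of a complex manifold?
\end{question}

\end{document}
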